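\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}

\title[Cubic fourfolds of discriminant 48]{Geometry of cubic fourfolds of discriminant 48 and rationality of their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\small Introduction}

The subject of this paper is the family of special cubic fourfolds of discriminant $48$. We relate these fourfolds to two classical objects, determinantal cubic surfaces and nets of conics, and we use the relation to determine the birational type of their moduli space. The ground field is $\CC$.

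Let $X\subset \PP^5$ be a smooth cubic with hyperplane class $h$. It is \emph{special of discriminant $d$} if $h^2$ lies in a saturated rank two lattice of Hodge classes of discriminant $d$. By Hassett \cite{Ha}, such cubics exist exactly for $d>6$ and $d\equiv 0,2 \bmod 6$. They form an irreducible divisor $\mathcal C_d$ in the $20$-dimensional moduli space $\mathcal C$.

For large $d$ this divisor is of general type, \cite{TV}. Nuer proved its unirationality for $d\le 44$, $d\neq 42$, \cite{Nu}. The divisor $\mathcal C_{42}$ is uniruled by Lai \cite{Lai} and unirational by Farkas and Verra \cite{FV2}. The next value is $d=48$, where the closest earlier work is that of Russo and Staglian\`o. They described $\mathcal C_{42}$ by $5$-nodal surfaces of degree $9$ and sectional genus $2$, \cite{RS}. A $6$-nodal variant of their surfaces gives a computer-aided construction of general cubics of discriminant $48$, implemented in \cite{St}.

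A description by surfaces moving inside the cubic can give uniruledness or unirationality, but it does not give a birational model. For instance the universal K3 surfaces of genus $8$ and $14$, which dominate $\mathcal C_{14}$ and $\mathcal C_{26}$, are rational, \cite{DT, FV1}, while to our knowledge the rationality of these two divisors is open. We settle the question for $d=48$.

\medskip\noindent THEOREM I \ {\it The Hassett divisor $\mathcal C_{48}$ is rational.}\medskip

The proof uses no machine computation. It rests on the following construction. Let $V,V'$ be vector spaces of dimension $3$ and consider a general pair
$$\theta=(W,N),\qquad W\subset V\otimes V',\quad N\subset S^2V^*,\qquad \dim W=4,\quad \dim N=3.$$
The determinant defines a cubic surface $\Sigma\subset \PP(W)$, and $N$ is a net of conics in $\PP(V)$. A line $\ell\subset\PP(W)$ transversal to $\Sigma$ is a diagonalizable pencil of matrices. So it lies in a unique plane $\langle x_1\otimes x'_1,x_2\otimes x'_2,x_3\otimes x'_3\rangle$, and we call $\{x_1,x_2,x_3\}\subset\PP(V)$ the \emph{triangle} of $\ell$. In the Pl\"ucker quadric $Q\subset\PP^5$ of lines of $\PP(W)$ let
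$$Y_\theta\subset Q\subset \PP^5$$
be the closure of the set of lines whose triangle lies on a conic of $N$. The group $G^0=\PGL(V)\times\PGL(V')$ acts on these data. Using the Schur quadric of $\Sigma$, we will extend the action to $G=G^0\rtimes\mathbb Z/2$.

\medskip\noindent THEOREM II \ {\it For a general $\theta$ the threefold $Y_\theta$ is a cubic section of $Q$ with isolated singularities. Moreover:
\begin{itemize}
\item[$\circ$] a general cubic fourfold through $Y_\theta$ is smooth and belongs to $\mathcal C_{48}$;
\item[$\circ$] a general member of $\mathcal C_{48}$ comes from exactly one $G$-orbit of pairs $(\theta,X)$ with $X\supset Y_\theta$.
\end{itemize}}\medskip

Equivalently, a general $X\in\mathcal C_{48}$ is a hyperplane section of a unique member of a $13$-dimensional family of singular cubic fivefolds. Both existence and uniqueness are proved by letting $X$ acquire a node, which turns them into statements on a sextic K3 surface. We then identify the function field of $\mathcal C_{48}$ with a field of invariants of three $3\times3$ matrices, and Theorem I follows.

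Several tools come from elsewhere. Recovering a threefold from rigid bundles on a K3 section is Mukai's method, \cite{Mu}; see \cite{Be} for moduli of such sections and \cite{Ve} for a rationality proof of this kind. The passage from orders to conic bundles is that of \cite{AM}, and the spinor bundles are those of \cite{Ku}. Our Clifford modules are analogues of the rank one modules of \cite{NS}. Weak Fano conic bundles are studied numerically in \cite{JPR}, and for the Schur quadric we refer to \cite{DK}. The surfaces $S$ of section 6 have the invariants of those of Russo and Staglian\`o, and we claim no novelty for them.

\section{\small Notations and preliminary results}

$\PP(U)$ is the space of lines in $U$. Quotients are taken birationally, and $\sim$ denotes birational equivalence. We will use the following standard consequence of Hilbert's Theorem 90.

\begin{lemma}\label{noname}
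Let a linear algebraic group $\Gamma$ act generically freely on an irreducible variety $B$. If $E\to B$ is an equivariant vector bundle or affine bundle of rank $r$, then $E/\Gamma\sim B/\Gamma\times\mathbb A^r$. An equivariant vector bundle has a basis of invariant rational sections.
\end{lemma}

We recall some classical facts, \cite[Ch.~9]{Do}. For a general $W$ the surface $\Sigma$ is a general cubic surface, so it has no nontrivial automorphism, and $W$ contains no tensor of rank one. The cokernels of the matrix defining $\Sigma$ and of its transpose are two distinct line bundles on $\Sigma$. Fix an isomorphism $V\cong V'$ and let $\mathbb Z/2$ act on $V\otimes V'$ by transposition. It follows that $G$ acts generically freely on $\Gr(4,V\otimes V')$. Also, $\mathfrak S_6\times\mathbb Z/2$ acts faithfully, by permutation and association, on the moduli space of six ordered points in the plane.

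Next we fix the lattice
$$\Lambda=\mathbb ZH\oplus\mathbb ZA,\qquad H^2=6,\quad HA=9,\quad A^2=2 .$$
Its discriminant $-69$ is squarefree. The orthogonal of $H$ is generated by $3H-2A$, of square $-46$. The only classes of square $2$ and $H$-degree $9$ are $A$ and $3H-A$.

\begin{lemma}\label{lattice}
Let $T$ be a K3 surface with $\Pic T=\Lambda$ and $H$ nef. Then $H$ is very ample, and an effective divisor whose class is not a multiple of $H$ has degree at least $9$.
\end{lemma}

\begin{proof}
For $D=xH+yA$ we have $D^2=2(3x^2+9xy+y^2)$. This is not $-2$, by reduction modulo $3$, and it vanishes only for $D=0$. So $H$ is very ample by \cite{SD}, and $D^2\ge2$ for every nonzero effective $D$. Now use $(HD)^2=6D^2+69y^2$.
\end{proof}

Let $\overline{\mathcal C}$ be the moduli space of cubic fourfolds with at most nodes, and $\overline{\mathcal C}_d$ the closure of $\mathcal C_d$ in it. Let $L$ be the primitive cohomology lattice of a smooth cubic, which has discriminant $3$. We use the following results, \cite{Vo, Ha, La, Lo}.
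\begin{enumerate}
\item The period map extends to an open embedding of $\overline{\mathcal C}$ in the quotient of the period domain of $L$ by the monodromy group.
\item For $d=12,48$, the divisor $\overline{\mathcal C}_d$ consists of the cubics whose period is orthogonal to a primitive $\gamma\in L$ with $\gamma^2=d/3$.
\item A cubic $X_0$ with exactly one node has an equation $tq_0+g=0$, and $T=\{q_0=g=0\}\subset\PP^4$ is a smooth K3 surface on a smooth quadric. The varieties $X_0$ and $T$ determine each other. The vanishing cycle $\delta\in L$ has square $2$, its reflection is a monodromy, and $\delta^\perp$ is Hodge isometric to $H^2(T,\mathbb Z)_{\rm prim}$ with the form reversed.
\end{enumerate}
We say that $X_0$ is \emph{of type $\Lambda$} if $\Pic T=\Lambda$, with $H$ the hyperplane class. We then write $\alpha\in\delta^\perp$ for the class corresponding to $3H-2A$, so that $\alpha^2=46$.

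\begin{lemma}\label{nodal}
Let $X_0$ be of type $\Lambda$.
\begin{enumerate}
\item[(i)] $X_0\notin\overline{\mathcal C}_{12}$. Every class of square $16$ in $L$ orthogonal to the period of $X_0$ has the form $\frac12(\pm3\delta\pm\alpha)$.
\item[(ii)] Assume that $X_0\in\overline{\mathcal C}_{48}$, and that $\pm1$ are the only Hodge isometries of the transcendental lattice of $T$. Then $\Aut X_0$ is trivial. There are local coordinates $u,z,\dots$ on $\overline{\mathcal C}$ at $X_0$ in which the nodal locus is $u=0$ and $\overline{\mathcal C}_{48}$ is $z^2=9u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\in L$ be orthogonal to the period and put $e=\gamma\delta$. Then $2\gamma=e\delta+k\alpha$ with $k\in\mathbb Z$, so $2\gamma^2=e^2+23k^2$. This gives (i). It also shows that $\pm\delta$ are the only such classes of square $2$.

Hence an isometry of $L$ fixing the period is, up to sign, a product of the reflections in $\delta$ and $\alpha$. The latter reflection is not integral, because the divisibility of $\alpha$ in $L$ divides $3$. So $\overline{\mathcal C}$ is locally the quotient of the period domain by the reflection in $\delta$. For a normalized period $\omega$ take $u=(\omega\delta)^2$ and $z=\omega\alpha$.

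Finally, the only nontrivial isometry of $\Lambda$ fixing $H$ acts on the discriminant group $\mathbb Z/3\oplus\mathbb Z/23$ as $(1,-1)$. So $\Aut(T,H)$ is trivial, and so is $\Aut X_0$.
\end{proof}

\section{\small Nets of conics and conic bundles of degree six}

We first construct a smooth model of $Y_\theta$. The pair $\theta$ varies in a dense open set
$$\Theta\subset\Gr(4,V\otimes V')\times\Gr(3,S^2V^*),\qquad\dim\Theta=29,$$
which we shrink when needed. Put $\PP^2=\PP(N)$. The net has no base point and no double line. Its discriminant $\Delta\subset\PP^2$ is a smooth cubic, and the universal conic $Y_N\subset\PP^2\times\PP(V)$ is smooth.

The net is a quadratic form $\nu$ on $V\otimes\OO_{\PP^2}$ with values in $\OO(1)$. Let $\BB=\bigoplus_{n\in\mathbb Z}\BB_n$ be its graded Clifford algebra, so that $v^2=\nu(v)$ for $v\in V$ and
$$\BB_0=\OO\oplus\wedge^2V\otimes\OO(-1),\quad \BB_1=V\otimes\OO\oplus\wedge^3V\otimes\OO(-1),\quad \BB_{n+2}=\BB_n(1).$$
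Near each $y\in\PP^2$ some $v\in V$ is invertible. So a graded $\BB$-module is the same as a $\BB_0$-module, and all its graded pieces have the same rank.

The inclusion of $W$ is a map $V'^*\to V\otimes W^*$. By right multiplication it defines a graded left $\BB$-module $M$:
\begin{equation}\label{res}
0\to\BB_{n-1}\otimes V'^*\to\BB_n\otimes W^*\to M_n\to0 .
\end{equation}

\begin{lemma}\label{free}
The sequence \eqref{res} is exact and locally split. Zariski locally on $\PP^2$ one has $M\cong\BB$.
\end{lemma}

\begin{proof}
The stalks of $\BB_0$ are semilocal, so the splitting can be tested modulo the radical. We must show that, for every $y$ and every simple graded module $F$ over the fibre $\BB(y)$, the induced map
$$W\otimes F_0\to V'\otimes F_1$$
is onto.

Let $y\in\Delta$. Then $\dim F_n=1$, and $V\to\Hom(F_0,F_1)$ is a linear factor $\xi\in V^*$ of $y$. Surjectivity fails only if $W^\perp$ contains a nonzero tensor $\xi\otimes\xi'$. This happens for six points $[\xi]$, and no conic of a general net contains one of the six corresponding lines.

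Let $y\notin\Delta$. Then $F$ is the spinor module: $\dim F_0=2$, $F_1\cong F_0^*$ and $V\cong S^2F_0^*$. A nonzero $\rho\in(V'\otimes F_1)^*$ defines a surjection $V\otimes V'\to F_0^*$. It kills the image of our map exactly when $W$ lies in the kernel of this surjection, a condition of codimension $8$ on $W$. Since $(y,[\rho])$ depends on $2+5$ parameters, a general $W$ satisfies none of these conditions.

Thus $M$ is locally stably free of rank one. By cancellation over semilocal rings it is locally free.
\end{proof}

Let $\tilde Y$ be the variety of pairs $(y,F)$, where $F$ is a graded quotient of $M(y)$ with $\dim F_n=2$. It is closed in the relative Grassmannian of $M_0$, and we give it the reduced structure. It has a projection $\pi:\tilde Y\to\PP^2$ and universal rank two quotients $\pi^*M_n\to\EE_n$.

\begin{lemma}\label{direct}
Locally over $\PP^2$ the variety $\tilde Y$ is isomorphic to $Y_N$. So it is a smooth conic bundle with discriminant $\Delta$. Moreover
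$$R\pi_*\EE_n=M_n,\qquad R\pi_*(\EE_n\otimes\omega_{\tilde Y})=0,\qquad R\pi_*(\EE_i^*\otimes\EE_j)=\BB_{j-i}.$$
\end{lemma}

\begin{proof}
The maps in question are natural, so we can assume $M=\BB$. Let $I\subset\BB(y)$ be a graded left ideal with pieces of dimension $2$. Since $V$ is a hyperplane of $\BB_1(y)$, there is a nonzero $v\in I\cap V$. It is not invertible, so $y(v)=0$. For every nonzero isotropic $v$ the ideal $\BB(y)v$ has pieces of dimension $2$, and it meets $V$ exactly in $\CC v$. Hence $I=\BB(y)v$ and $\tilde Y=Y_N$.

On $\PP^2\times\PP(V)$ we therefore have the resolution
\begin{equation}\label{spinor}
0\to\BB_{n-1}\boxtimes\OO(-1)\xrightarrow{\ \cdot v\ }\BB_n\boxtimes\OO\to\EE_n\to0,
\end{equation}
which gives the first two formulae. On the conic $\pi^{-1}(y)$ a map $\EE_i\to\EE_j$ lifts uniquely to the resolutions. The lift commutes with right multiplication by the elements $vv_0^{-1}$, where $v_0$ is invertible, and these generate $\BB_0(y)$. So the lift is left multiplication by an element of $\BB_{j-i}(y)$. Thus $\EE_i^*\otimes\EE_j$ has $h^0=4=\chi$ on every fibre, and the third formula follows by base change.
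\end{proof}

\begin{lemma}\label{gg}
$\EE_0$ is generated by $W^*$, and $\EE_1$ by $V\otimes W^*$.
\end{lemma}

\begin{proof}
Suppose that the image of $W^*\to F_0$ is spanned by one vector $s$. Then this map is $w\otimes s$ for a nonzero $w\in W$, and $s$ generates $F$. By the previous proof the annihilator of $s$ in $V$ is a line. By \eqref{res} it contains the image of $w:V'^*\to V$. So $w$ has rank one, which is excluded. The second claim follows from $F_1=VF_0$.
\end{proof}

So $\EE_0$ defines a morphism $\varphi:\tilde Y\to Q$. We fix the notations
$$H:=-K_{\tilde Y},\qquad A:=\pi^*\OO(1).$$
Since $\chi(\BB_n)=\frac12(n+1)(n+2)$, we have $\chi(M_n)=\frac12(n+1)(n+8)$.

\begin{proposition}\label{numbers}
One has $\det\EE_n=H+nA$ and
$$H^3=6,\quad H^2A=9,\quad HA^2=2,\quad c_2(\EE_0)A=3,\quad h^0(H)=6 .$$
The determinant of $v:\EE_0\to\EE_1$ is $\nu(v)$, up to a nonzero constant independent of $v\in V$.
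\end{proposition}

\begin{proof}
For a general $v$ the section $\nu(v)$ vanishes on a smooth irreducible $S\in|A|$. The maps $v:\EE_n\to\EE_{n+1}$ and $v:\EE_{n+1}\to\EE_{n+2}$ have rank one at a general point of $S$, and the product of their determinants is $\nu(v)^2$. So both determinants have divisor $S$. This gives $\det\EE_{n+1}=\det\EE_n+A$. It also gives the last assertion, as $N$ has no fixed component.

Let $\mathcal U=\mathcal Hom_{\BB}(\pi^*M,\EE)$. By Lemma \ref{free} we have the exact sequence
$$0\to\mathcal U\to W\otimes\EE_0\to V'\otimes\EE_1\to0 .$$
The universal quotient is a nowhere vanishing section of $\mathcal U$. We claim that $\mathcal U/\OO\cong\omega_\pi^{-1}$.

Since $M(y)$ is free, every map $M(y)\to F$ comes from an endomorphism of $M(y)$, and $\Aut M(y)$ acts on $\pi^{-1}(y)$. So the natural map from $\mathcal U/\OO$ to the tangent bundle of the relative Grassmannian is tangent to the fibres of $\pi$. It is nonzero on the smooth fibres, and it extends in codimension two to a map $\mathcal U/\OO\to\omega_\pi^{-1}$. To see that this is an isomorphism we can assume $M=\BB$, so that $\mathcal U=\EE_0$. Let $B$ be the class of $\OO_{\PP(V)}(1)$. By \eqref{spinor} the kernel of $\pi^*\BB_0\to\EE_0$ is $\EE_{-1}(-B)$, whence $\det\EE_0=B-A$. By adjunction $\omega_\pi^{-1}=B-A$ as well. The claim follows.

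Taking determinants we get $\det\EE_0-3A=H-3A$, as required. Twisting by $3A$ we get
$$\chi(H)=4\chi(M_6)-3\chi(M_7)-\chi(3A)=196-180-10=6.$$
Riemann--Roch reads $\chi(H)=\frac12H^3+3$, so $H^3=6$. As $H$ is nef and big, $h^0(H)=6$.

Clearly $HA^2=2$. The surface $S$ is a conic bundle with three singular fibres, so $5=K_S^2=(A-H)^2A$ and $H^2A=9$. Finally $\chi(\EE_0|_S)=\chi(M_0)-\chi(M_{-2})=7$, while Riemann--Roch on $S$ gives $10-c_2(\EE_0)A$.
\end{proof}

\section{\small Sextic K3 surfaces and cubic complexes of lines}

A general $T\in|H|$ is a smooth K3 surface, and $H,A$ span a copy of $\Lambda$ in $\Pic T$. We now recover $\theta$ from $T$.

\begin{proposition}\label{recover}
The surfaces $(T,H)$ depend on $18$ moduli, and a very general one has $\Pic T=\Lambda$. Let $(\theta,T)$ and $(\theta_1,T_1)$ be two pairs with Picard lattice $\Lambda$. If some isomorphism $T\cong T_1$ preserves $H$ and $A$, the two pairs are in the same $G^0$-orbit.
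\end{proposition}

\begin{proof}
Put $E_n=\EE_n|_T$. Lemma \ref{direct} gives $H^k(E_n)=H^k(M_n)$. By Serre duality it also gives
$$H^k(\EE_i^*\otimes\EE_j(-H))=H^{3-k}(\BB_{i-j})^*,$$
which vanishes for $k\le1$ and $j-i\in\{0,1\}$. Hence $E_0$ and $E_1$ are simple, and
$$V=\Hom(E_0,E_1),\quad W^*=H^0(E_0),\quad V'^*=\ker\big(V\otimes W^*\to H^0(E_1)\big).$$
Moreover $N$ is the annihilator of the kernel of $\det:S^2V\to H^0(\OO_T(A))$. So $(T,E_0,E_1)$ determines $\theta$ and the embedding $T\subset\tilde Y$, up to $G^0$.

From $\chi(E_0)=4$ and $\chi(E_1)=9$ we get $c_2(E_0)=3$, $c_2(E_1)=8$ and $\chi(E_i,E_i)=2$. Thus $E_0$ and $E_1$ are rigid. A K3 surface carries only countably many rigid bundles, so our surfaces depend on $29+5-16=18$ moduli. A very general one has Picard number two, and then $\Pic T=\Lambda$ because $69$ is squarefree.

Assume $\Pic T=\Lambda$. We show that $E_0$ and $E_1$ are slope stable for $H$. A destabilizing quotient $\mathcal I_Z(D)$ is globally generated, with $HD\le3$ for $E_0$ and $HD\le7$ for $E_1$. If $D=0$, then $Z=\emptyset$ and $c_2=0$, which is false. By Lemma \ref{lattice} the only other case is $D=H$ for $E_1$, and then $c_2(E_1)\ge HA=9$, which is false too.

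Two stable bundles with the same invariants and $\chi=2$ are isomorphic, by Serre duality. So $(T,H,A)$ determines $E_0$ and $E_1$.
\end{proof}

\begin{lemma}\label{fibres}
For every $\ell\in Q$ the map $\pi$ sends $\varphi^{-1}(\ell)-\pi^{-1}(\Delta)$ injectively into a line or a conic. If $\ell$ is transversal to $\Sigma$, the image is the set of smooth conics of $N$ through the triangle of $\ell$.
\end{lemma}

\begin{proof}
Let $y\notin\Delta$ and let $F$ be its spinor module. Then $\pi^{-1}(y)=\PP\Hom(M(y),F)$ is a pencil of maps $W^*\to F_0$, all surjective by Lemma \ref{gg}. Two of them cannot have the same kernel, since some combination would then have rank at most one. This proves the injectivity.

View $\ell$ as a plane in $W$, and let $R$ be the image of $V'^*\to V\otimes\ell^*$. As $W$ has no tensor of rank one, $\dim R\ge2$. A point of $\varphi^{-1}(\ell)$ over $y$ is an identification $F_0=\ell^*$ such that $R$ lies in the kernel of $V\otimes F_0\to F_1$. This kernel defines a $\PP^3$. It cuts the Segre variety $\PP(V)\times\PP(\ell^*)$, as a scheme, in a twisted cubic which projects isomorphically onto the conic $y$.

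Let $\dim R=3$ and suppose that such a point exists. Then $\PP(R)$ cuts the Segre variety in a scheme of length three, which lies on the twisted cubic and does not depend on $y$. So $y$ contains a fixed subscheme of $\PP(V)$. Since $N$ has no base point, $y$ lies on a fixed line of $\PP^2$.

If $\ell$ is transversal, then $R=\langle x_i\otimes s_i\rangle$ with $s_1,s_2,s_3$ pairwise independent, and the subscheme is the triangle. Conversely let $y$ be a smooth conic through $x_1,x_2,x_3$. The kernels of the $x_i$ in $F_0$ are three distinct lines, and an isomorphism $\ell^*\to F_0$ sending each $s_i$ into the kernel of $x_i$ is a point of $\varphi^{-1}(\ell)$.

Let $\dim R=2$. Then $\ell$ is one of the finitely many lines of $\Sigma$, and on it we have an exact sequence $0\to R\otimes\OO(-1)\to V\otimes\OO\to\OO(2)\to0$. This identifies $V$ and $R$ with the representations $S^2$ and $S^1$ of ${\rm SL}(\ell)$. A spinor module with $F_0=\ell^*$ is given by an isomorphism $\sigma:V\to S^2\ell$, and then $y(v)=\det\sigma(v)$. It kills $R$ exactly when $\sigma$ is in the kernel of the equivariant map
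$$V^*\otimes S^2\ell=S^4\oplus S^2\oplus S^0\longrightarrow R^*\otimes\ell=S^2\oplus S^0 .$$
This map is onto, its dual being the injection $R\otimes H^0(\OO(1))\to V\otimes H^0(\OO(2))$. So $\sigma\in S^4$. In terms of the invariant quadratic form on $V$, this says that $\sigma$ is a traceless self-adjoint operator and $y=\sigma^2$. Hence $y$ lies on the quadric $2\,{\rm tr}(y^2)=({\rm tr}\,y)^2$, which cuts a general plane $\PP(N)$ in a conic.
\end{proof}

\begin{proposition}\label{complex}
$Y_\theta$ is a cubic section of $Q$ with isolated singularities, and $\varphi:\tilde Y\to Y_\theta$ is a small resolution.
\end{proposition}

\begin{proof}
The assertions are constructible in $\theta$, so we can assume that some $T\in|H|$ has $\Pic T=\Lambda$. We first show that $\wedge^2W^*\to H^0(H)$ is injective, hence bijective. A decomposable element of the kernel would give a line subsheaf of $E_0$ with two sections, against stability and Lemma \ref{lattice}. A nondegenerate element would put $\varphi(\tilde Y)$ in a Lagrangian Grassmannian, where $2c_2(\EE_0)=H^2$. Intersecting with $A$ would give $6=9$.

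So $\varphi$ is given by $|H|$ and it embeds $T$. Therefore it is birational onto a divisor $Y\subset Q$ of degree $6$, that is, a cubic section. The smooth surface $T$ is a hyperplane section of $Y$, so $\Sing Y$ is finite. Since $\varphi$ is crepant, it is an isomorphism over $Y-\Sing Y$. A surface contracted to a point would be finite over $\PP^2$, against Lemma \ref{fibres}. So $\varphi$ is small.

For a transversal line $\ell$ let $N_\ell$ be the net of conics through its triangle, and let
$$\mathbb I=\{(W,\ell,N)\ :\ N\cap N_\ell\neq0\}.$$
This variety is irreducible of dimension $32$. It dominates $\Theta$, because $N_\ell$ varies with $\ell$ and Schubert divisors are ample. At a general point of $\mathbb I$ the conic $N\cap N_\ell$ is smooth. By Lemma \ref{fibres} a general fibre of $\mathbb I\to\Theta$ is therefore dense in $Y$. Hence $Y=Y_\theta$.
\end{proof}

\section{\small Cubic complexes and the Schur quadric}

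The definition of $Y_\theta$ privileges $V$ over $V'$. We now restore the symmetry.

Choose a general $5$-dimensional space $U$ with $W\subset U\subset V\otimes V'$. Then $\PP(U)$ cuts the Segre variety in six points in general position. We write them as
$$z_i=x_i\otimes x_i',\qquad z_1+\dots+z_6=0 .$$
Evaluation at the $x_i$ and at the $x_i'$ identifies $V^*$ and $V'^*$ with two subspaces $P$ and $P^\perp$ of $\CC^6$, orthogonal for the standard pairing. The sextuple $(x_i)$ determines $U$ up to $G^0$, and both depend on four moduli. So $(x_i)$ and $(x_i')$ are general sextuples, and evaluation identifies both $S^2V^*$ and $S^2V'^*$ with $\CC^6$.

Let $a\in U^*$ be an equation of $W$ and let $a_i=a(z_i)$, so that $\sum a_i=0$.

\begin{lemma}\label{schur}
Inside $S^2(V\otimes V')$, the space $S^2W\cap(S^2V\otimes S^2V')$ is spanned by $s=\sum a_i^{-1}z_i^2$. In particular $\CC s$ depends only on $W$.
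\end{lemma}

\begin{proof}
The Segre variety is arithmetically Cohen--Macaulay. So the nine $2\times2$ minors restrict to a basis of the quadrics of $\PP(U)$ through the six points. Dually, $S^2U\cap(S^2V\otimes S^2V')=\langle z_1^2,\dots,z_6^2\rangle$. Now $\sum c_iz_i^2$ lies in $S^2W$ exactly when $\sum c_ia_iz_i=0$, that is, when $c_ia_i$ is independent of $i$.
\end{proof}

As an element of $S^2W$, the tensor $s$ is the dual equation of the Schur quadric. As an element of $S^2V\otimes S^2V'$, it is the perfect pairing
\begin{equation}\label{pairing}
S^2V^*\times S^2V'^*\to\CC,\qquad (y,y')\mapsto\sum a_i^{-1}\,y(x_i)\,y'(x_i').
\end{equation}
Let $N'\subset S^2V'^*$ be the orthogonal of $N$. Exchanging the roles of $V$ and $V'$, we obtain from $\theta'=(W,N')$ a second threefold $Y_{\theta'}\subset Q$.

\begin{proposition}\label{polar}
The tensor $s\in S^2W$ is nondegenerate, and the polarity $\ell\mapsto\ell^\perp$ which it defines maps $Y_\theta$ onto $Y_{\theta'}$.
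\end{proposition}

\begin{proof}
Put $\ell=W\cap\langle z_1,z_2,z_3\rangle$ and $\ell'=W\cap\langle z_4,z_5,z_6\rangle$, so that $W=\ell\oplus\ell'$. The flag $\ell\subset W$ determines the points $z_1,z_2,z_3$ and hence $U$. By a count of parameters it is a general flag. Let $z=z_1+z_2+z_3$ and $c=a(z)$, and write
$$s=\Big(\sum_{i\le3}a_i^{-1}z_i^2-c^{-1}z^2\Big)+\Big(\sum_{i\ge4}a_i^{-1}z_i^2+c^{-1}z^2\Big).$$
Contraction with $a$ kills both brackets. So they lie in $S^2\ell$ and $S^2\ell'$ respectively, and each has rank two. Hence $s$ is nondegenerate and $\ell'=\ell^\perp$.

The net $N_\ell$ consists of the conics through $x_1,x_2,x_3$. The corresponding net $N'_{\ell'}\subset S^2V'^*$ consists of the conics through $x_4',x_5',x_6'$. By \eqref{pairing} each is the orthogonal of the other. So $N\cap N_\ell\ne0$ if and only if $N'\cap N'_{\ell'}\ne0$. Apply this to a general point of $\mathbb I$.
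\end{proof}

Let $\mathbb P\to\Theta$ be the $\PP^6$-bundle with fibre $|\mathcal I_{Y_\theta}(3)|$. The cubics containing $Q$ form a $\PP^5$-subbundle $\mathbb D$, which we identify with the family of hyperplane sections $T\subset Y_\theta$.

The polarity is a projective involution of $\PP^5$, canonically attached to $W$. So we can let $\mathbb Z/2$ act on $\Theta$ by $\theta\mapsto\theta'$, and on $\mathbb P$ through the polarity. This extends the action of $G^0$ to $G$. After shrinking, $G$ acts freely on $\Theta$.

\begin{proposition}\label{torelli}
Two pairs $(\theta,T)$ and $(\theta_1,T_1)$ with Picard lattice $\Lambda$ and with $(T,H)\cong(T_1,H)$ are in the same $G$-orbit. If $\theta$ is very general, every projective isomorphism $Y_\theta\to Y_{\theta_1}$ is induced by an element of $G$.
\end{proposition}

\begin{proof}
Through the polarity, $T$ is also a hyperplane section of $Y_{\theta'}$, and so it receives a second class of square $2$ and degree $9$. This class is not $A$: otherwise $\theta'\in G^0\theta$ by Proposition \ref{recover}, whereas $G$ acts freely. So it is $3H-A$. Since these are the only two such classes, the first claim follows from Proposition \ref{recover}.

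Let $\psi:Y_\theta\to Y_{\theta_1}$ be a projective isomorphism. For a very general $T$ we get $g\in G$ with $g(\theta,T)=(\theta_1,\psi(T))$. By freeness $g$ does not depend on $T$, so $g$ induces $\psi$.
\end{proof}

\section{\small Geometry of cubic fourfolds of discriminant 48}

Write $Q=\{q=0\}$ and $Y=Y_\theta=\{q=f=0\}$, and consider the cubic fivefold
$$Z_\theta=\{tq+f=0\}\subset\PP^6 .$$
It has a node at $p=(1:0:\dots:0)$, and $Y$ parametrizes its lines through $p$. We identify $|\mathcal I_Y(3)|$ with the space of hyperplanes of $\PP^6$, as follows. For a linear form $l$ on $\PP^5$, the section $t=l$ of $Z_\theta$ is the cubic $f+ql=0$. The member $ql$ corresponds to the hyperplane $l=0$, which passes through $p$. For general $l$ it cuts on $Z_\theta$ the one-nodal cubic with K3 surface $T=Y\cap\{l=0\}$. Taking hyperplane sections of $Z_\theta$ we obtain the moduli map
$$m:\mathbb P/G\dashrightarrow\overline{\mathcal C},\qquad \dim\mathbb P/G=19.$$
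By Proposition \ref{recover} the closure $\mathcal N$ of $m(\mathbb D/G)$ has dimension $18$, and its very general point is of type $\Lambda$.

\begin{proposition}\label{dominant}
A general cubic $X$ through $Y$ is smooth. If $S\subset Y$ is the image of a general member of $|A|$, the class $\gamma=S-3h^2$ lies in $L$ and $\gamma^2=16$. The closure of the image of $m$ is $\overline{\mathcal C}_{48}$.
\end{proposition}

\begin{proof}
The cubic $f+ql=0$ is smooth along $Y-\Sing Y$. For general $l$ it is smooth off $Y$ by Bertini's theorem, and at the finitely many points of $\Sing Y$ because $dq\neq0$ there.

By Proposition \ref{numbers} the surface $S$ has degree $9$ and bidegree $(3,6)$ in $Q$. So its self-intersection in $Q$ is $45$. Two general surfaces $S_1,S_2$ meet in a smooth conic, along which they are transversal in the smooth locus of $Y$, and in some points of $\Sing Y$. At each such point a general linear projection to $\PP^4$ is \'etale on both $Q$ and $X$. So the point contributes equally to $S_1S_2$ in $Q$ and in $X$. By the excess intersection formula the conic contributes the degree on it of the normal bundle of $Y$. This is $6$ in $Q$ and $4$ in $X$. Hence $S^2=43$ in $X$, and $\gamma^2=16$.

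The lattice $\langle h^2,S\rangle$ has discriminant $48$, so $X$ is in $\mathcal C_{48}$ or in $\mathcal C_{12}$. The closure of the image of $m$ is irreducible, and it contains both $\mathcal N$ and smooth cubics. So it has dimension $19$, and it equals $\overline{\mathcal C}_{48}$ or $\overline{\mathcal C}_{12}$. Lemma \ref{nodal}(i) excludes the second case.
\end{proof}

We will compute the degree of $m$ along $\mathcal N$. The first step is to distinguish $p$ from the other singular points of $Z_\theta$.

\begin{lemma}\label{node}
Let $X_0$ be a hyperplane section of $Z_\theta$ of type $\Lambda$, with node $o$. If $Z_\theta$ is singular at $o$, then $o=p$.
\end{lemma}

\begin{proof}
Suppose $o\ne p$. Then $p\notin X_0$, so $X_0=\{f+ql_0=0\}$ and $o\in\Sing Y$. Choose a smoothing $X_s=\{f+ql_s=0\}$, with vanishing cycle $\delta$. Every $X_s$ contains $S$, so $\delta S=\pm3$ by Lemma \ref{nodal}(i). We will show that $|\delta S|\le2$.

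The threefold $Y$ is cut on the node by the smooth hypersurface $Q$, so its quadratic part at $o$ has rank at least $3$. Since it has a small resolution, its germ is $xy=z^2-w^{2j}$. Its local class group is generated by the smooth surface $D=\{x=z-w^j=0\}$. The exceptional fibre $C$ is a smooth rational curve, on which the strict transform of $D$ has degree $\pm1$; see \cite[\S5]{Re}. So near $o$ the divisor $S$ is linearly equivalent in $Y$ to $\pm(AC)D$, and
$$\delta S=\pm(AC)\,\delta D .$$
The curve $C$ is not in a fibre of $\pi$, and it cannot dominate the elliptic curve $\Delta$. By Lemma \ref{fibres} we have $AC\le2$.

It remains to see that $\delta D=\pm1$. Let $a=b=c=0$ be local equations of $D$ in $\PP^5$, and write the equation of $X_s$ as $aa'+bb'+cc'$. Since $o$ is a node, after a linear change of $a,b,c$ the functions $a,b,a',b',c$ are local coordinates for all small $s$. Apply the Morse lemma with parameters $(c,s)$, normalized to be the identity for $c=0$. The equation becomes
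$$aa'+bb'=c\,(c-\epsilon(s))\cdot{\rm unit},$$
where the unit depends only on $(c,s)$, and $D$ is unchanged. The vanishing sphere is fibred over a path from $c=0$ to $c=\epsilon(s)$, and it meets $c=0$ only at the origin. Its tangent space there is a real $4$-space on which $aa'+bb'$ has no nontrivial zero. So it meets $D$ transversally in one point.
\end{proof}

Let $\mathcal W$ be the closure, in the space of cubic forms in seven variables, of the set of equations of fivefolds projectively equivalent to some $Z_\theta$. It is irreducible and $\GL(7)$-invariant, of dimension at most $13+49=62$. Fix a smooth, dense, invariant open set $\mathcal W^\circ$ consisting of such equations.

Let $\mathcal V$ be the set of cubic forms $\Phi(x)$ in six variables which are smooth or have exactly one node. An \emph{extension} of $\Phi$ is a cubic form
$$\Phi+tg_2(x)+t^2g_1(x)+t^3g_0$$
which does not define a cone over $\{\Phi=0\}$. We take extensions up to the $7$-dimensional group of substitutions $(x,t)\mapsto(x+tv,ct)$. The translation by $v$ adds $\partial_v\Phi$ to $g_2$, and the partials of $\Phi$ are independent. So, locally on $\mathcal V$, a unique translation puts $g_2$ in a fixed complement of their span. Therefore the extensions form a bundle of weighted projective spaces $\PP(1^{15},2^6,3)$ over $\mathcal V$.

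Let $\mathbb E$ be the closed subvariety of this bundle defined by $\mathcal W$. It is irreducible, and it is normal at the points coming from $\mathcal W^\circ$. Let $\mathcal V_{48}$ and $\mathcal V_{\mathcal N}$ be the inverse images in $\mathcal V$ of $\overline{\mathcal C}_{48}$ and $\mathcal N$; they have dimensions $55$ and $54$. By Proposition \ref{dominant} we have a proper surjective morphism
$$\varepsilon:\mathbb E\to\mathcal V_{48}.$$

\begin{lemma}\label{onepoint}
The fibre of $\varepsilon$ over a very general point of $\mathcal V_{\mathcal N}$ is a single point. It comes from $\mathcal W^\circ$, and it is given by some $Z_\theta$ and a hyperplane through $p$.
\end{lemma}

\begin{proof}
Let $X_0$ be the cubic, with node $o$ and K3 surface $T$, and let $Z_0\supset X_0$ be a point of the fibre. Choose an algebraic arc $Z_s\to Z_0$ such that, for $s\neq0$, $Z_s$ is in $\mathcal W^\circ$ and $X_s=Z_s\cap\{t=0\}$ is smooth. Each $Z_\theta$ contains the cone with vertex $p$ over $S$. So, after a finite base change, we have a family of threefolds $\hat S_s\subset Z_s$, $s\neq0$, which cut on $X_s$ surfaces $S_s$ as in Proposition \ref{dominant}. By Lemma \ref{nodal}(i)
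\begin{equation}\label{class}
S_s=3h^2+\tfrac12(\pm3\delta\pm\alpha).
\end{equation}

\emph{$Z_0$ is singular at $o$.} Otherwise a small neighbourhood of $o$ cuts $Z_s$ in a ball containing $\delta$. The intersection number of $\delta$ and $\hat S_s$ in this ball is zero, and it equals $\delta S_s$. This contradicts \eqref{class}.

\emph{The singularity is isolated.} The singular scheme of $X_0$ is the reduced point $o$. So a positive dimensional component of $\Sing Z_0$ is a line through $o$, transversal to the hyperplane. If there is one, we can write
$$Z_0=\{t_0q_0+t_1q_1+g=0\},\qquad X_0=Z_0\cap\{t_1=0\},$$
with $q_0,q_1,g$ forms on $\PP^4$ and $T=\{q_0=g=0\}$. As $Z_0$ is not a cone, $q_1$ cuts on $T$ a curve $C\in|2H|$. By Lemma \ref{lattice} every component of $C$ has class $H$ or $2H$.

We now compute with Chow groups over $\mathbb Q$. The open set $q_0\ne0$ of $Z_0$ is the complement of a quadric in $\PP^5$, so it has $CH_3=0$. The rest of $Z_0$ is the cone over $Y_0=\{q_0=t_1q_1+g=0\}$. The open set $q_1\neq0$ of $Y_0$ is the complement of a quadric section in a smooth quadric threefold, so it has $CH_2=0$. Hence $CH_3(Z_0)$ is generated by the joins of the singular line with the components of $C$. Each join cuts on $X_0$ a multiple of $h^2$.

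Specialization commutes with intersection by a Cartier divisor, \cite[\S\S2.4, 10.1]{Fu}. So $S_s$ specializes to a multiple of $h^2$ in $H_4(X_0,\mathbb Q)=H_4(X_s,\mathbb Q)/\mathbb Q\delta$. This again contradicts \eqref{class}.

\emph{$Z_0$ is in $\mathcal W^\circ$.} The invariant set $\mathcal W-\mathcal W^\circ$ has dimension at most $61$. Having an isolated singular point on $t=0$ is a proper closed condition on each $\GL(7)$-orbit. So the forms of $\mathcal W-\mathcal W^\circ$ with this property depend on at most $60$ parameters, and their image in $\mathbb E$ has dimension at most $53$. It cannot dominate $\mathcal V_{\mathcal N}$.

Thus $Z_0$ is some $Z_\theta$, and $o=p$ by Lemma \ref{node}. By Proposition \ref{torelli} the surface $T$ determines the pair $(Y_\theta,T)$, hence the pair $(Z_0,X_0)$. Since $\Aut X_0$ is trivial by Lemma \ref{nodal}(ii), the extension is unique.
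\end{proof}

\begin{theorem}\label{birational}
The map $m:\mathbb P/G\dashrightarrow\mathcal C_{48}$ is birational.
\end{theorem}

\begin{proof}
We first show that $\varepsilon$ is birational. By Lemma \ref{nodal}(ii), $\mathcal V_{48}$ is smooth at a very general point of $\mathcal V_{\mathcal N}$. There $z$ is a local equation of $\mathcal V_{\mathcal N}$, and $9u=z^2$. By Lemma \ref{onepoint}, $\varepsilon$ is finite over the generic point of $\mathcal V_{\mathcal N}$. Exactly one divisor of $\mathbb E$ dominates $\mathcal V_{\mathcal N}$; it does so birationally, and $\mathbb E$ is normal at its generic point. So $\deg\varepsilon$ is the ramification index along this divisor.

To compute it, fix $Z_\theta$ and move the hyperplane $l=0$ off $p$ in the pencil $l=\epsilon t$. In the chart $t=1$ the fivefold is $q+f=0$. Both $q$ and its restriction to $l=0$ are nondegenerate. So the critical value of $q+f$ on $l=\epsilon$ near $p$ has order exactly two in $\epsilon$. Up to a unit this critical value is $u$. Hence $z$ has order one along an arc of $\mathbb E$, and the index is one.

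Now let $(\theta,X)$ be very general, and let $(\theta_1,X_1)$ have the same image under $m$. Since $\varepsilon$ is birational, there is a projective isomorphism $(Z_\theta,X)\to(Z_{\theta_1},X_1)$. Lemma \ref{node}, applied to the image of a very general hyperplane through $p$, shows that it preserves the distinguished nodes. Projecting from them we get a projective isomorphism $(Y_\theta,X)\to(Y_{\theta_1},X_1)$. By Proposition \ref{torelli} it is induced by $G$.
\end{proof}

Together with Propositions \ref{complex} and \ref{dominant}, this proves Theorem II.

\section{\small The rationality of $\mathcal C_{48}$}

The complement $\mathbb P-\mathbb D$ is an equivariant affine bundle over $\Theta$. So Theorem \ref{birational} and Lemma \ref{noname} give
\begin{equation}\label{six}
\mathcal C_{48}\sim\Theta/G\times\mathbb A^6 .
\end{equation}
We do not prove that $\Theta/G$ is rational. We use the six free variables instead: four to choose the space $U$ of section 5, one to remove the condition $\sum a_i=0$, and one to pass from a projective to a linear representation.

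Vectors of $\CC^6$ will be multiplied coordinatewise, and $\perp$ refers to the standard pairing. Let $\mathbb T=(\CC^*)^6/\CC^*$ and put
$$\mathbb G=\Gr(3,6)\times\Gr(3,6),\qquad \Pi=\PP^5\times\PP^5,\qquad\mathbb F=\Big\{(t,t')\in\Pi:\ \sum t_it_i'=0\Big\}.$$
The group $\Gamma=\mathbb T^2\rtimes(\mathfrak S_6\times\mathbb Z/2)$ acts on $\mathbb G\times\Pi$ as follows. The group $\mathfrak S_6$ permutes the coordinates, while $(\lambda,\mu)\in\mathbb T^2$ and the involution send $(P,R,t,t')$ respectively to
$$(\lambda P,\ \mu R,\ \lambda^2\mu^{-1}t,\ \lambda^{-2}\mu t')\qquad\text{and}\qquad(P^\perp,R^\perp,t',t).$$
By the facts recalled in section 2, the action on $\mathbb G$ is generically free.

\begin{lemma}\label{stepone}
$\Theta/G\times\mathbb A^4\sim(\mathbb G\times\mathbb F)/\Gamma$.
\end{lemma}

\begin{proof}
The spaces $U\supset W$ form the projectivization of the bundle
$$(V\otimes V')/W\otimes(\det W)^2\otimes\det(V\otimes V')^{-1}$$
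over $\Theta$. Scalars act trivially on it, so it is $G$-equivariant. By Lemma \ref{noname} the left side parametrizes the data $(W\subset U,N,N')$ up to $G$.

By section 5 such data amount to a space $P\in\Gr(3,6)$, a point $a\in\PP^5$ with $\sum a_i=0$, and two spaces $N,N'\subset\CC^6$ which are orthogonal for $\sum a_i^{-1}y_iy_i'$. These are taken up to $\mathfrak S_6$, up to the exchange of $(P,N)$ with $(P^\perp,N')$, and up to the rescalings $(x_i,x_i')\mapsto(\lambda_ix_i,\lambda_i^{-1}x_i')$. A rescaling changes $(P,N,N')$ into $(\lambda P,\lambda^2N,\lambda^{-2}N')$.

Now factor $a=tt'$. Then $N=tR$ and $N'=t'R^\perp$ for a unique $R$. The factorization is unique up to the action of $\mu$.
\end{proof}

For the next step we need a theorem of Bayer-Fluckiger and Lenstra, \cite{BL}, \cite[\S6]{KMRT}: \emph{over a field of characteristic zero, a central simple algebra with involution of either kind is hyperbolic if it becomes so over an extension of odd degree.}

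\begin{lemma}\label{steptwo}
$(\mathbb G\times\mathbb F)/\Gamma\times\mathbb A^1\sim(\mathbb G\times\Pi)/\Gamma$.
\end{lemma}

\begin{proof}
Let $k=\CC(\mathbb G)^\Gamma$. The generic fibre of $\mathbb G\dashrightarrow\mathbb G/\Gamma$ is a $\Gamma$-torsor over $k$, and we must compare the twists of $\mathbb F$ and $\Pi$ by it.

The action on $\Pi$ is given by a homomorphism $\Gamma\to\PGL(6)\rtimes\mathbb Z/2$. So the torsor defines an algebra of degree $6$ with a unitary involution. Let $J$ be the corresponding twist of the variety of pairs $(I,I^\perp)$, where $I\subset\CC^6$ has dimension $3$. It parametrizes the isotropic right ideals of half dimension. Thus $J$ has a point over a field exactly when the involution is hyperbolic over that field.

For general $\xi\in P$ and $\xi'\in P^\perp$ put
$$I=(\xi/\xi')R^\perp,\qquad\text{so that}\qquad I^\perp=(\xi'/\xi)R .$$
This assignment is $\Gamma$-equivariant. So it defines a rational map over $k$ from the twist of $\PP(P)\times\PP(P^\perp)$ to $J$. The source is the Weil restriction of a Severi--Brauer surface over a quadratic extension of $k$. It has a zero cycle of degree $9$, hence a point of odd degree. By the Lang--Nishimura lemma so does $J$, and by the quoted theorem $J(k)\neq\emptyset$.

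Project from a $k$-point $(I,I^\perp)$:
$$\Pi\dashrightarrow\PP(\CC^6/I)\times\PP(\CC^6/I^\perp).$$
The fibres are affine spaces of dimension $6$. On each of them $\sum t_it_i'$ is a nonconstant affine linear function, because the pairing vanishes on $I\times I^\perp$. So the twists of $\Pi$ and $\mathbb F$ are birationally affine bundles of ranks $6$ and $5$ over the same $k$-variety.
\end{proof}

Let $\mathbb M$ be the space of triples $(C,B,B')$ of $3\times3$ matrices. The group $\Gamma_3=\PGL(3)\rtimes\langle\tau\rangle$ acts on it by conjugation and by
$$\tau(C,B,B')=({}^tC,{}^tB',{}^tB).$$

\begin{lemma}\label{stepthree}
$(\mathbb G\times\Pi)/\Gamma\sim\PP(\mathbb M)/\Gamma_3$.
\end{lemma}

\begin{proof}
Consider on $\mathbb G$ the bundle $(\det P)^{-1}\otimes\CC^6\oplus(\det P^\perp)^{-1}\otimes\CC^6$, where $\lambda$ acts on the two copies of $\CC^6$ by $\lambda^3$ and $\lambda^{-3}$. Scalars act trivially, so it is $\Gamma$-equivariant. By Lemma \ref{noname} it has an invariant rational section $(c,c')$ with no coordinate identically zero. Replace $(t,t')$ by $(r,r')=(t/c,t'/c')$. The torus now acts on $r$ by $\lambda^{-1}\mu^{-1}$ and on $r'$ by $\lambda\mu$.

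To a general point $(P,R,r,r')$ we attach two spaces $U_1=U_2=\CC^6$ with the decompositions
$$U_1=P^\perp\oplus rR,\qquad U_2=P\oplus r'R^\perp,$$
and two pairings on $U_1\times U_2$, each up to a scalar:
$$\beta=\sum\xi_i\eta_i,\qquad\beta'=\sum(r_ir_i')^{-1}\xi_i\eta_i .$$
We take this structure up to isomorphism and up to the exchange of $U_1$ and $U_2$. It depends only on the $\Gamma$-orbit of the point.

It also determines that orbit. Indeed $\beta^{-1}\beta'$ has distinct eigenvalues. So the bases in which $\beta$ is standard and $\beta'$ is diagonal are unique up to permutation and the action of $\lambda$. The factorization of $rr'$ is then unique up to the action of $\mu$.

The pairing $\beta$ vanishes on the first summands and $\beta'$ on the second ones, and the other three blocks of $\beta$ are invertible. So there are bases of the four summands in which
$$\beta=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad\beta'=\begin{pmatrix}C&B\\B'&0\end{pmatrix}.$$
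The triple $(C,B,B')$ is unique up to conjugation and a common scalar, and the exchange acts on it as $\tau$. We have obtained a generically injective map $(\mathbb G\times\Pi)/\Gamma\dashrightarrow\PP(\mathbb M)/\Gamma_3$. Both sides are irreducible of dimension $18$, so it is birational.
\end{proof}

From \eqref{six} and the last three lemmas we get
$$\mathcal C_{48}\sim\PP(\mathbb M)/\Gamma_3\times\mathbb A^1\sim\mathbb M/\Gamma_3 .$$
We finish with the usual slice for matrix invariants, cf.\ \cite{Fo}. Diagonalizing $C$, we replace $\mathbb M$ by the subspace $\mathbb M'$ where $C$ is diagonal. At the same time we replace $\Gamma_3$ by $\Gamma'=\mathbb T_3\rtimes(\mathfrak S_3\times\langle\tau\rangle)$, where $\mathbb T_3\subset\PGL(3)$ is the diagonal torus.

The off-diagonal entries $b_{ij}$ of $B+B'$ define an equivariant linear surjection $\mathbb M'\to\CC^6$, with kernel of dimension $15$. The torus acts faithfully on this $\CC^6$, and its field of invariants is generated by
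$$u_1=b_{23}b_{32},\quad u_2=b_{13}b_{31},\quad u_3=b_{12}b_{21},\quad w=b_{12}b_{23}b_{31},\quad w'=b_{21}b_{32}b_{13},$$
subject to $ww'=u_1u_2u_3$. The involution $\tau$ fixes the $u_i$ and exchanges $w$ and $w'$. The group $\mathfrak S_3$ permutes the $u_i$ and fixes $w+w'$.

So $\Gamma'$ acts generically freely on $\CC^6$. Its field of invariants is freely generated by $w+w'$ and the three elementary symmetric functions of the $u_i$. By Lemma \ref{noname} we have $\mathbb M'/\Gamma'\sim\mathbb A^4\times\mathbb A^{15}$, and Theorem I is proved.

\begin{theorem}
The moduli space $\mathcal C_{48}$ of special cubic fourfolds of discriminant $48$ is rational.
\end{theorem}

\begin{thebibliography}{KMRT}

\bibitem[AM]{AM} M. Artin, D. Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. 25 (1972).

\bibitem[BL]{BL} E. Bayer-Fluckiger, H. W. Lenstra, \emph{Forms in odd degree extensions and self-dual normal bases}, Amer. J. Math. 112 (1990).

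\bibitem[Be]{Be} A. Beauville, \emph{Fano threefolds and K3 surfaces}, in: The Fano Conference, Torino, 2004.

\bibitem[DT]{DT} D. Di Tullio, \emph{Rationality of the universal K3 surface of genus 8}, arXiv:2005.11690.

\bibitem[Do]{Do} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.

\bibitem[DK]{DK} I. Dolgachev, M. Kapranov, \emph{Schur quadrics, cubic surfaces and rank 2 vector bundles over the projective plane}, Ast\'erisque 218 (1993).

\bibitem[FV1]{FV1} G. Farkas, A. Verra, \emph{The universal K3 surface of genus 14 via cubic fourfolds}, J. Math. Pures Appl. 111 (2018).

\bibitem[FV2]{FV2} G. Farkas, A. Verra, \emph{The unirationality of the moduli space of K3 surfaces of genus 22}, Math. Ann. 380 (2021).

\bibitem[Fo]{Fo} E. Formanek, \emph{The center of the ring of $3\times3$ generic matrices}, Linear and Multilinear Algebra 7 (1979).

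\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Ha]{Ha} B. Hassett, \emph{Special cubic fourfolds}, Compositio Math. 120 (2000).

\bibitem[JPR]{JPR} P. Jahnke, T. Peternell, I. Radloff, \emph{Threefolds with big and nef anticanonical bundles II}, arXiv:0710.2763.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \emph{The book of involutions}, AMS Colloquium Publ. 44, 1998.

\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008).

\bibitem[Lai]{Lai} K.-W. Lai, \emph{New cubic fourfolds with odd-degree unirational parametrizations}, Algebra Number Theory 11 (2017).

\bibitem[La]{La} R. Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. 172 (2010).

\bibitem[Lo]{Lo} E. Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. 177 (2009).

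\bibitem[Mu]{Mu} S. Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. USA 86 (1989).

\bibitem[NS]{NS} T. Nevins, J. T. Stafford, \emph{Sklyanin algebras and Hilbert schemes of points}, Adv. Math. 210 (2007).

\bibitem[Nu]{Nu} H. Nuer, \emph{Unirationality of moduli spaces of special cubic fourfolds and K3 surfaces}, Algebr. Geom. 4 (2017).

\bibitem[Re]{Re} M. Reid, \emph{Minimal models of canonical 3-folds}, Adv. Stud. Pure Math. 1 (1983).

\bibitem[RS]{RS} F. Russo, G. Staglian\`o, \emph{Trisecant flops, their associated K3 surfaces and the rationality of some cubic fourfolds}, J. Eur. Math. Soc. 25 (2023).

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem[St]{St} G. Staglian\`o, \emph{SpecialFanoFourfolds}, a package for Macaulay2.

\bibitem[TV]{TV} S. Tanimoto, A. V\'arilly-Alvarado, \emph{Kodaira dimension of moduli of special cubic fourfolds}, J. Reine Angew. Math. 752 (2019).

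\bibitem[Ve]{Ve} A. Verra, \emph{Geometry of genus 8 Nikulin surfaces and rationality of their moduli}, in: K3 surfaces and their moduli, Progr. Math. 315, 2016.

\bibitem[Vo]{Vo} C. Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\PP^5$}, Invent. Math. 86 (1986).

\end{thebibliography}

\end{document}
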